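\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
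\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[A short proof of strong confluence]{A short proof of strong confluence of geodesics in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatia and Kavvadias proved that the $\gamma$-Liouville quantum gravity metric has the strong confluence property for every $\gamma\in(0,2)$: almost surely, whenever geodesics $P_n$ converge to a geodesic $P$, they eventually coincide with $P$ away from its endpoints. We give a short proof of this theorem, whose only input about geodesics is confluence at a fixed point. Lowering the field sufficiently on a small metric ball forces every geodesic through that ball to overlap a geodesic from a rational point. A comparison with a randomly raised field, in the spirit of van den Berg and Kesten, shows that every geodesic visits a region with this property.
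\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In many random planar metrics, shortest paths with nearby endpoints share most of their route. The first form of this phenomenon is \emph{one-point confluence}, which says that the geodesics leaving a fixed point merge into a tree. It was proved for the Brownian map by Le Gall \cite{LG10} and for $\gamma$-Liouville quantum gravity ($\gamma$-LQG) by Gwynne and Miller \cite{GM20}. The works \cite{AKM17,GPS22} extend it to geodesics which start near a fixed point.

These results do not cover geodesics between two exceptional points. \emph{Strong confluence} asks that every geodesic, whatever its endpoints, be overlapped along nearly its whole length by all geodesics sufficiently close to it. This was established for the Brownian map by Miller and Qian \cite{MQ20} and for the directed landscape in \cite{BGH22}. For general $\gamma$, it is due to Bhatia and Kavvadias \cite{BK25}.

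\begin{theorem}[informal]
Strong confluence holds almost surely in $\gamma$-LQG, for each $\gamma\in(0,2)$.
\end{theorem}

The proof in \cite{BK25}, which is the only earlier one that we know of, follows the plan of \cite{MQ20}. Geodesics from lattice points are steered through X-shaped configurations of geodesics by a system of narrow tubes. The independence theorem \cite[Theorem 4.2]{GM21} is strengthened to show that this happens with overwhelming probability. A geometric argument then fits such a geodesic between any two close disjoint geodesics, and the proof concludes with the bound of \cite{Gwy21} on the number of geodesics between two points. The purpose of this paper is to give a proof which needs none of these four steps.

\subsection{The $\gamma$-LQG metric and the main result}

Let $h$ be a whole plane Gaussian free field (GFF). The $\gamma$-LQG metric $D_h$, constructed in \cite{DDDF20,GM21}, is a random length metric on $\CC$ which formally weights Euclidean length by $e^{\xi h}$. Here $\xi=\gamma/d_\gamma>0$, where $d_\gamma$ is the dimension of $\gamma$-LQG. The properties of $D_h$ that we use are listed in Section \ref{sec:prelim}. We write $\cB_s(z)$ for the open $D_h$-ball of radius $s$ about $z$. The following is the main theorem of \cite{BK25}.

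\begin{theorem}[formal]\label{thm:main}
Let $\gamma\in(0,2)$. Almost surely, the following holds for all $\varepsilon>0$, all $u,v\in\CC$ and all $D_h$-geodesics $P$ from $u$ to $v$. If $D_h$-geodesics $P_n$ converge to $P$ in the Hausdorff distance induced by $D_h$, then for all large $n$,
\begin{equation}\label{eq:main}
(P_n\setminus P)\cup(P\setminus P_n)\subseteq\cB_\varepsilon(u)\cup\cB_\varepsilon(v).
\end{equation}
\end{theorem}

Call the points of $\QQ^2\subseteq\CC$ \emph{rational}. We deduce the theorem from the following statement, which reduces it to the case of geodesics from fixed points.

\begin{proposition}\label{prop:extend}
Almost surely, for every $D_h$-geodesic $P\colon[0,T]\to\CC$ and every $\varepsilon\in(0,T)$, the path $P|_{[\varepsilon,T]}$ is the final segment of a $D_h$-geodesic from a rational point.
\end{proposition}

\subsection{Proof outline}

Say that a geodesic is \emph{anchored} if it shares a segment with a geodesic from a rational point. By one-point confluence and planarity, nearby geodesics must merge with such a segment (Section \ref{sec:stable}). The main task is to show that every geodesic is anchored. Informally, a \emph{trap} is a small set such that every geodesic passing through it is anchored. There are two steps.

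\begin{enumerate}
\item \emph{A trap can be created anywhere by subtracting a bump function.} Lower the field by a large amount on most of a metric ball with rational centre $q$. The ball shrinks almost to a point, so the geodesics leaving it are close to the old geodesics from $q$, and hence merge with them (Lemma \ref{lem:dig}).
\item \emph{Every geodesic meets a trap.} Raise $h$ on a sparse random selection of its small traps, and call the result $g$. If a $D_h$-geodesic from $x$ to $y$ avoids all traps, then $D_g(x,y)=D_h(x,y)$. On the other hand, creating a new trap in $h$ and selecting it leaves $g$ \emph{exactly unchanged}. We can therefore do this at any collection of suitable places along a $D_g$-geodesic without moving that geodesic. Counting these collections shows that $D_g(x,y)>D_h(x,y)$ with overwhelming probability (Proposition \ref{prop:strict}).
\end{enumerate}

Since $g$ does not change in the second step, we never have to control how a long geodesic reacts to a local change of the field. This is where most of the simplification comes from.

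Several ingredients are borrowed. Comparing a metric with a randomly enlarged one through local modifications is the method of van den Berg and Kesten \cite{vdBK93} in first passage percolation; see \cite{AV15,Jac22} for its use in showing that geodesics visit prescribed patterns. Summing over sets of modified places goes back to Kesten's pattern theorem \cite{Kes63}, and a count of this type is used for LQG in \cite{DG23}. Bump functions are combined with absolute continuity throughout \cite{GM20,GM21,BK25}. Section \ref{sec:stable} is a version of an argument from \cite{AKM17}, adapted to LQG in \cite{GPS22}. The approximation by geodesics from rational points in Section \ref{sec:final} also appears in \cite{MQ20,BK25}.

\textbf{Notational comments.} We write $B_r(z)$ for an open Euclidean disk, $\DD=B_1(0)$, and $\ell(\eta;D)$ for the $D$-length of a path $\eta$. Geodesics are directed and parametrised by length, and are taken for $D_h$ unless we say otherwise. A \emph{segment} of a geodesic is its restriction to a non-degenerate closed interval, with the same direction. Outside Theorem \ref{thm:main}, convergence of geodesics means uniform convergence after linear reparametrisation by $[0,1]$.

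\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian Free Field}

We normalise $h$ to have average zero on $\partial\DD$. If $h_r(z)$ denotes its average on $\partial B_r(z)$, then $h(z+r\,\cdot)-h_r(z)$ has the law of $h$. Write $(f_1,f_2)_\nabla=\frac1{2\pi}\int\nabla f_1\cdot\nabla f_2$. For $\phi\in C_c^\infty(\DD)$ and measurable $F\geq0$, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\EE[F(h)]=\EE\Big[F(h-\phi)\exp\Big((h,\phi)_\nabla-\tfrac12\|\phi\|_\nabla^2\Big)\Big].
\end{equation}
An event is \emph{determined by $h|_B$ modulo constants} if, up to a null set, it is measurable with respect to the variables $(h,\rho)$ with $\rho\in C_c^\infty(B)$ and $\int\rho=0$.

We use the following case of the Gaussian Brascamp--Lieb inequality \cite[Theorem 1(i)]{CDP15}. Let $X_1,\dots,X_n$ be centred, jointly Gaussian, finite-dimensional vectors such that $\Var\sum_i\langle a_i,X_i\rangle\leq2\sum_i\Var\langle a_i,X_i\rangle$ for all vectors $a_i$. Then for all measurable $F_i\geq0$,
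\begin{equation}\label{eq:BL}
\EE\prod_iF_i(X_i)\leq\prod_i\big(\EE[F_i(X_i)^2]\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $B_1,\dots,B_n$ be disjoint open disks, and let $E_i$ be an event determined by $h|_{B_i}$ modulo constants. Then $\PP(\bigcap_iE_i)\leq\prod_i\PP(E_i)^{1/2}$.
\end{lemma}

\begin{proof}
For a test function $\rho$ of integral zero, put $f_\rho=-\log|\cdot|*\rho$. Then $\Var(h,\rho)=\|f_\rho\|_\nabla^2$, and $\int\rho f=(f_\rho,f)_\nabla$ for bounded $f$ of finite Dirichlet energy. Let $\rho=\sum_i\rho_i$, where $\rho_i\in C_c^\infty(B_i)$ has integral zero. Extend $f_\rho|_{B_i}$ to a function $f_i$ on $\CC$ by inversion in $\partial B_i$. This doubles its Dirichlet energy, so $\sum_i\|f_i\|_\nabla^2\leq2\|f_\rho\|_\nabla^2$. By Cauchy--Schwarz,
\[
\|f_\rho\|_\nabla^2=\sum_i\int\rho_if_i=\sum_i(f_{\rho_i},f_i)_\nabla\leq\Big(2\sum_i\|f_{\rho_i}\|_\nabla^2\Big)^{1/2}\|f_\rho\|_\nabla .
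\]
Thus $\Var\sum_i(h,\rho_i)\leq2\sum_i\Var(h,\rho_i)$. Now let $X_i$ list the pairings of $h$ with the first $k$ terms of a dense sequence of test functions of integral zero in $B_i$. Apply \eqref{eq:BL} to $F_i(X_i)=\PP(E_i\mid X_i)$ and let $k\to\infty$, using martingale convergence.
\end{proof}

\subsection{The $\gamma$-LQG metric $D_h$}

For an open set $U$, the \emph{internal metric} $D_h(x,y;U)$ is the infimum of the lengths of paths from $x$ to $y$ in $U$.

\begin{proposition}[{\cite[Theorem 1.2]{GM21}, \cite[Theorem 1.7, Lemma 3.8]{DFGPS20}}]\label{prop:metric}
The following hold almost surely, for each fixed open set $U$, point $z$ and radius $r$.
\begin{enumerate}
\item \textbf{Length space.} $D_h$ is a length metric which induces the Euclidean topology, and closed $D_h$-bounded sets are compact.
\item \textbf{Weyl scaling.} For every continuous $f$, the length metric $D_{h+f}$ satisfies $\ell(\eta;D_{h+f})=\int e^{\xi f(\eta(t))}\,dt$ for all paths $\eta$ parametrised by $D_h$-length.
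\item \textbf{Locality.} $D_h(\cdot,\cdot;U)$ is determined by $h|_U$. Up to a multiplicative constant, it is determined by $h|_U$ modulo constants.
\item \textbf{Coordinate change.} $D_{h(z+r\cdot)}$ is a constant multiple of $D_h(z+r\,\cdot,z+r\,\cdot)$.
\item \textbf{H\"older continuity.} There are deterministic $\chi,\chi'>0$ and a random $C<\infty$ such that
\begin{equation}\label{eq:holder}
C^{-1}|x-y|^{\chi'}\leq D_h(x,y)\leq C|x-y|^{\chi}\qquad\text{for all }x,y\in\DD.
\end{equation}
\end{enumerate}
\end{proposition}

By the first item, any two points are joined by a geodesic. By the Arzel\`a--Ascoli theorem, any sequence of geodesics with bounded endpoints has a subsequence converging to a geodesic.

\subsection{One-point confluence of geodesics}

Our only input about geodesics is confluence across a metric annulus with a fixed centre. It comes from \cite[Theorem 1.4]{GM20} and \cite[Section 3]{GPS22}, and is recorded in the following form in \cite[Proposition 3.1]{CG26}.

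\begin{proposition}\label{prop:onepoint}
Fix $q\in\CC$. Almost surely, for all $0<t<t'$ there is a finite set $\cX_{t,t'}\subseteq\partial\cB_t(q)$ which is met by every geodesic from $q$ of length greater than $t'$. Each point of $\cX_{t,t'}$ is joined to $q$ by a unique geodesic.
\end{proposition}

From now on we work on the almost sure event that this holds for all rational $q$. We mostly use it through the next lemma (compare \cite[Section 3.3]{GPS22}).

\begin{lemma}\label{lem:onepoint}
Let $\Gamma\colon[0,L]\to\CC$ be a geodesic from a rational point $q$, and let $0\leq s<t<L$. Then $\Gamma|_{[s,t]}$ is the only geodesic between its endpoints. As $w\to\Gamma(t)$, geodesics from $q$ to $w$ converge to $\Gamma|_{[0,t]}$, and for $w$ close enough to $\Gamma(t)$ they all agree with $\Gamma$ on $[0,s]$.
\end{lemma}

\begin{proof}
For $t'\in(t,L)$ we have $\Gamma(t)\in\cX_{t,t'}$. So $\Gamma|_{[0,t]}$, and hence each of its segments, is the only geodesic between its endpoints. By compactness, geodesics $G_n$ from $q$ to points $w_n\to\Gamma(t)$ converge to $\Gamma|_{[0,t]}$. If $s>0$, fix $s'\in(s,t)$. The points $G_n(s)$ tend to $\Gamma(s)$ and eventually lie in the finite set $\cX_{s,s'}$. So they eventually equal $\Gamma(s)$, and uniqueness gives $G_n=\Gamma$ on $[0,s]$.
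\end{proof}

\section{An upgraded version of Lemma \ref{lem:onepoint}}\label{sec:stable}

By planarity, the approximating geodesics in Lemma \ref{lem:onepoint} need not start at $q$, or even near $q$.

\begin{lemma}\label{lem:stable}
Let $\Gamma\colon[0,L]\to\CC$ be a geodesic from a rational point $q$, and let $Q_n$ be geodesics converging to a segment $\Gamma|_{[a,b]}$. If $a<a'<b'<b$, then $\Gamma|_{[a',b']}$ is a segment of $Q_n$ for all large $n$.
\end{lemma}

\begin{proof}
It suffices to show that $Q_n$ meets $\Gamma$ for all large $n$ in the case $0<a<b<L$. Indeed, we can apply this to two segments of $Q_n$, converging to segments of $\Gamma|_{(a,a')}$ and of $\Gamma|_{(b',b)}$. For large $n$, the path $Q_n$ then visits $\Gamma((a,a'))$ and later $\Gamma((b',b))$, and it follows $\Gamma$ in between by the uniqueness in Lemma \ref{lem:onepoint}.

So suppose that $0<a<b<L$ and that $Q_n\cap\Gamma=\emptyset$ along a subsequence. By the Schoenflies theorem, we may choose topological coordinates on the plane in which $\Gamma(t)=t$ for $t\in[0,L]$. Real and imaginary parts refer to these coordinates. For large $n$, the path $Q_n$ misses the real axis. Passing to a subsequence and reflecting if needed, we may assume that it lies in the upper half-plane.

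Fix $a<a_1<s<t<b_1<b$. Let $v$ be a rational point near $\Gamma(t)$ with $\im v>0$, and let $G$ be a geodesic from $q$ to $v$. By Lemma \ref{lem:onepoint}, we can fix $v$ so that $G=\Gamma$ on $[0,s]$ and the remainder $G'$ of $G$ lies in the strip $\{a_1<\re<b_1\}$. The rectangle $[a_1,b_1]\times[0,\im v]$ is crossed from bottom to top by $G'$ and, for large $n$, from left to right by $Q_n$. Hence there is a point $w_n\in G'\cap Q_n$, and $w_n\neq\Gamma(s)$.

The reversal of $G$ is a geodesic from the rational point $v$ which visits $w_n$, $\Gamma(s)$, $\Gamma(a)$ and $q$ in this order. Since $Q_n(0)\to\Gamma(a)$, Lemma \ref{lem:onepoint} shows that for large $n$, \emph{every} geodesic from $v$ to $Q_n(0)$ follows this reversal as far as $\Gamma(s)$. Take one such geodesic, and replace its part after $w_n$ by the part of $Q_n$ between $w_n$ and $Q_n(0)$. The result is again a geodesic from $v$ to $Q_n(0)$, so it visits $\Gamma(s)$ after $w_n$. Thus $\Gamma(s)\in Q_n$, a contradiction.
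\end{proof}

\section{Definition of traps and showing that every geodesic goes through one}\label{sec:traps}

\subsection{Definitions and setup}

\begin{definition}\label{def:trap}
Let $D=D_{h+f}$ with $f\in C_c^\infty(\CC)$, and let $B$ be an open disk. A $D$-geodesic $P$ is \emph{anchored} if it shares a segment with a $D$-geodesic from a rational point $q$, that is, if for some $s<t$,
\[
D(q,P(t))=D(q,P(s))+t-s.
\]
It is \emph{anchored in $B$} if this holds with $q\in B$ and $D(q,P(t))<D(q,\partial B)$. A compact set $K\subseteq B$ is a \emph{trap in $B$ for $D$} if there is $L\in(0,D(K,\partial B))$ such that every $D$-geodesic of length $L$ starting in $K$ is anchored in $B$.
\end{definition}

We need two properties of traps.\footnote{In Definition \ref{def:trap}, the numbers $s,t,L$ may be taken rational. The event that a given $K$ is a trap is therefore a countable union of complements of projections of Borel sets, and so is universally measurable.}
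\begin{enumerate}
\item[(T1)] A $D$-geodesic which visits a trap in $B$ and later leaves $B$ is anchored.
\item[(T2)] Whether $K$ is a trap in $B$ depends only on the internal metric $D(\cdot,\cdot;B)$, up to a multiplicative constant.
\end{enumerate}
The first is immediate. For the second, note that for $x\in B$, the internal metric determines $D(x,\partial B)$ and all distances $D(x,y)$ smaller than $D(x,\partial B)$. Moreover, a path of length $L$ from $x$ is a geodesic exactly when it ends at distance $L$ from $x$.

The aim of this section is the following result.

\begin{proposition}\label{prop:anchored}
Almost surely, every $D_h$-geodesic of positive length is anchored.
\end{proposition}

\subsection{Creating a trap by subtracting a bump function}

Fix a sequence $\phi_1,\phi_2,\dots$ of non-negative functions in $C_c^\infty(\DD)$ with the following property: if $K\subseteq U\subseteq\DD$ with $K$ compact and $U$ open, and $n\in\NN$, then some $\phi_j$ is supported in $U$ and is at least $n$ on $K$. Finite sums of standard bump functions on rational disks will do.

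\begin{lemma}\label{lem:dig}
Almost surely, for every $w\in\DD$ there is $j$ such that $\phi_j(w)>2$ and $\supp\phi_j$ is a trap in $\DD$ for $D_{h-\phi_j}$.
\end{lemma}

\begin{proof}
Choose a rational $q\in\DD$ and $s>0$ with $D_h(q,w)<s$ and $D_h(q,\partial\DD)>3s$, and put $U=\cB_s(q)$. For large $n$, let $\psi_n$ be one of the $\phi_j$ which is supported in $U$ and is at least $n$ on $\overline{\cB_{s-1/n}(q)}$. Then $\psi_n(w)>2$ eventually. We show that $\supp\psi_n$ is eventually a trap in $\DD$ for $D_n=D_{h-\psi_n}$, with $L=s$.

Following $D_h$-geodesics from $q$, we see that $\overline U$ has $D_n$-diameter at most $\varepsilon_n=2(se^{-\xi n}+1/n)$. Paths which avoid $U$ have the same length for $D_n$ as for $D_h$. Hence
\begin{equation}\label{eq:ball}
D_n(\overline U,x)=D_h(\overline U,x)=D_h(q,x)-s\qquad\text{for }x\notin U,
\end{equation}
and in particular $D_n(\supp\psi_n,\partial\DD)>s$.

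Suppose that for infinitely many $n$ there is a $D_n$-geodesic $P_n\colon[0,s]\to\CC$ which starts in $U$ and is not anchored in $\DD$ for $D_n$. We have
\begin{equation}\label{eq:radial}
t-\varepsilon_n\leq D_n(\overline U,P_n(t))\leq t .
\end{equation}
So for large $n$, the path $P_n|_{[s/4,s]}$ avoids $\overline U$. As $D_n\leq D_h$, it is also a $D_h$-geodesic. Along a subsequence it converges to a $D_h$-geodesic $P\colon[s/4,s]\to\CC$, and $D_h(q,P(t))=s+t$ by \eqref{eq:ball} and \eqref{eq:radial}. Thus $P$ is the final segment of a $D_h$-geodesic from $q$. By Lemma \ref{lem:stable}, the path $\sigma=P|_{[s/2,3s/4]}$ is a segment of $P_n$ for large $n$ in the subsequence.

It remains to anchor $\sigma$ for $D_n$ rather than $D_h$. By Lemma \ref{lem:onepoint}, $\sigma$ is the only $D_h$-geodesic between its endpoints. So a $D_h$-geodesic $G$ from a rational point $q'$ to $P(3s/4)$ converges to $\sigma$ as $q'\to P(s/2)$. By Lemma \ref{lem:stable}, we can fix $q'\in\cB_{s/8}(P(s/2))\subseteq\DD$ so that $G$ shares a segment with $\sigma$. Then
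\[
\ell(G;D_h)<3s/8<D_h(q',\overline U\cup\partial\DD).
\]
Paths from $q'$ have the same length in both metrics until they reach $\overline U\cup\partial\DD$. So $G$ is a $D_n$-geodesic of length less than $D_n(q',\partial\DD)$. Hence $P_n$ is anchored in $\DD$ for $D_n$, a contradiction.
\end{proof}

\subsection{Raising the field on a random set of traps}

Let $\delta=8^{-40}$ and $S=[-\frac12,\frac12]^2\subseteq\DD$. By Lemma \ref{lem:dig} and the compactness of $S$, we can fix $N\in\NN$ and then $M>0$ so that, with probability at least $1-\delta$, both of the following hold.
\begin{enumerate}
\item[(E1)] For each $w\in S$ there is $j\leq N$ such that $\phi_j(w)>2$ and $\supp\phi_j$ is a trap in $\DD$ for $D_{h-\phi_j}$.
\item[(E2)] $(h,\phi_j)_\nabla-\frac12\|\phi_j\|_\nabla^2\geq-M$ for all $j\leq N$.
\end{enumerate}
Put $p=\delta/(9N)$. The constants $\delta,N,M,p$ stay fixed from now on.

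Let $r\in(0,1/8)$ be rational, and call the points of $\Lambda=r\ZZ^2\cap B_{3/4}(0)$ \emph{sites}. For a site $z$, put $S_z=z+rS$ and $\phi_{z,j}=\phi_j((\cdot-z)/r)$. Let $E_z$ be the event that (E1) and (E2) hold with $S_z,B_r(z),\phi_{z,j}$ in place of $S,\DD,\phi_j$. The map $w\mapsto z+rw$ preserves $\QQ^2$ and the Dirichlet inner product, so coordinate change gives $\PP(E_z)\geq1-\delta$. By (T2), Weyl scaling and locality, $E_z$ is determined by $h|_{B_r(z)}$ modulo constants.

Let $I=\Lambda\times\{1,\dots,N\}$, and write $\phi_J=\sum_{(z,j)\in J}\phi_{z,j}$ for $J\subseteq I$. Let $A$ be a random subset of $I$, independent of $h$, which contains each element independently with probability $p$. Define
\begin{equation}\label{eq:g}
A^*=\{(z,j)\in A:\ \supp\phi_{z,j}\text{ is a trap in }B_r(z)\text{ for }D_h\},\qquad g=h+\phi_{A^*}.
\end{equation}
Thus $D_g\geq D_h$, and $g$ differs from $h$ only on traps.

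\begin{proposition}\label{prop:strict}
Fix $\alpha\in(0,1/8)$. With probability tending to $1$ as $r\to0$, we have $D_g(x,y)>D_h(x,y)$ for all $x,y\in B_{1/4}(0)$ with $|x-y|\geq2\alpha$.
\end{proposition}

We first check, by a Peierls argument, that every long path passes many places where a trap can be created. The \emph{block} of a site $z$ is $z+\{-r,0,r\}^2$. Note that $B_r(z)\cap B_r(z')=\emptyset$ for sites $z'$ outside this block. Call $z$ \emph{good} if $E_z$ occurs and no element of $A$ has its site in the block of $z$. Call a collection of sites \emph{separated} if they are distinct and congruent modulo $3r\ZZ^2$, so that their blocks are disjoint.

Put $n=\lfloor\alpha/(36r)\rfloor$. A \emph{chain} is a sequence of $18n$ distinct sites, each in the block of the previous one. Let $\cE$ be the event that every chain contains $n$ separated good sites.

\begin{lemma}\label{lem:peierls}
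We have $\PP(\cE^c)\leq|\Lambda|8^{-n}$. On $\cE$, every path from a point $x\in B_{1/2}(0)$ to a point outside $B_\alpha(x)$ meets the squares $S_z$ of $n$ separated good sites.
\end{lemma}

\begin{proof}
A site can fail to be good for two reasons, each of probability at most $\delta$. By Lemma \ref{lem:decouple} and the independence in the definition of $A$, the probability that $n$ given separated sites all fail to be good is at most $2^n\delta^{n/2}$. There are at most $|\Lambda|8^{18n}$ chains, and in each we can fix $2n$ separated sites. If $\cE$ fails, then for some chain at least $n$ of these are not good. Hence
\[
\PP(\cE^c)\leq|\Lambda|\,8^{18n}\cdot4^n\cdot2^n\delta^{n/2}=|\Lambda|8^{-n}.
\]
For the second claim, stop the path on reaching $\partial B_\alpha(x)$. Among the squares $S_z$ that it meets, there is a sequence of distinct squares, each touching the previous one, which joins its two ends. The squares have diameter less than $2r$, so this sequence has at least $\alpha/(2r)\geq18n$ terms, and their centres contain a chain.
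\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:switch}
Fix $x,y\in B_{1/2}(0)$ with $|x-y|\geq\alpha$. Let $H$ be the set of $(z,j)\in I$ such that some $D_g$-geodesic from $x$ to $y$ meets $\{\phi_{z,j}>2\}$. With $c=pe^{-M}$,
\[
\PP(\cE\cap\{A^*\cap H=\emptyset\})\leq(1+c)^{-n}.
\]
\end{lemma}

\begin{proof}
Call $J\subseteq I$ \emph{admissible} if the sites of its elements are separated and good, and $\supp\phi_{z,j}$ is a trap in $B_r(z)$ for $D_{h-\phi_{z,j}}$ for each $(z,j)\in J$. For deterministic $J$, consider the event
\[
F_J=\{J\text{ is admissible},\ J\subseteq H,\ A^*\cap H=\emptyset\}
\]
and the transformation
\[
(h,A)\longmapsto(h-\phi_J,\ A\cup J).
\]
On $F_J$, the disks $B_r(z)$ of the elements of $J$ are disjoint from each other and from the disks of the elements of $A$. In particular $A\cap J=\emptyset$. By (T2), the transformation does not change which elements of $A$ give traps, and after it every element of $J$ gives a trap. So it replaces $A^*$ by $A^*\cup J$, and it replaces $g$ by
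\[
(h-\phi_J)+\phi_{A^*\cup J}=g.
\]
Since $H$ is a function of $g$, it is unchanged too. The transformation therefore maps $F_J$ into the event $\{A^*\cap H=J\}$.

Adding $J$ to a value of $A$ disjoint from $J$ multiplies its probability by $(p/(1-p))^{|J|}\geq p^{|J|}$. On $F_J$ the summands of $\phi_J$ have disjoint supports, so \eqref{eq:CM} and (E2) give
\[
\PP(A^*\cap H=J)\geq p^{|J|}\,\EE\Big[\ind_{F_J}\exp\Big((h,\phi_J)_\nabla-\tfrac12\|\phi_J\|_\nabla^2\Big)\Big]\geq c^{|J|}\,\PP(F_J).
\]
The events on the left are disjoint for different $J$. Hence
\begin{equation}\label{eq:sum}
\EE\sum_{J\subseteq I}c^{|J|}\ind_{F_J}\leq1 .
\end{equation}
On $\cE$, apply Lemma \ref{lem:peierls} to a $D_g$-geodesic from $x$ to $y$, and then apply (E1) at a point of this geodesic in each of the $n$ squares. This gives an admissible set $J_0\subseteq H$ of size $n$. If also $A^*\cap H=\emptyset$, then $F_J$ occurs for every $J\subseteq J_0$, so the sum in \eqref{eq:sum} is at least $(1+c)^n$.
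\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Fix $\kappa>\chi'/\chi$. Consider the $O(r^{-4\kappa})$ pairs $x',y'\in r^\kappa\ZZ^2\cap B_{1/2}(0)$ with $|x'-y'|\geq\alpha$. As $n$ is of order $1/r$, Lemmas \ref{lem:peierls} and \ref{lem:switch} and a union bound show that the following holds with probability tending to $1$. For each such pair, some $D_g$-geodesic $\eta$ from $x'$ to $y'$ visits a point $w$ with $\phi_{z,j}(w)>2$ for some $(z,j)\in A^*$.

Fix $\lambda>0$ such that $\phi_1,\dots,\phi_N$ are $\lambda^{-1}$-Lipschitz. Then $\phi_{A^*}\geq1$ on $\overline{B_{\lambda r}(w)}\subseteq\DD$. For small $r$, a segment of $\eta$ in this disk joins $w$ to its boundary. Since $\phi_{A^*}\geq0$ everywhere, Weyl scaling and \eqref{eq:holder} give
\begin{equation}\label{eq:gain}
D_g(x',y')-D_h(x',y')\geq\ell(\eta;D_g)-\ell(\eta;D_h)\geq(e^\xi-1)C^{-1}(\lambda r)^{\chi'}.
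\end{equation}
Also $\phi_{A^*}\leq9\sum_{j\leq N}\sup\phi_j$, so $D_g\leq C_0D_h$ for a constant $C_0$ independent of $r$. For small $r$, any $x,y$ as in the proposition are within Euclidean distance $r^\kappa$ of such a pair $x',y'$. By \eqref{eq:holder}, replacing $x',y'$ by $x,y$ changes the left side of \eqref{eq:gain} by at most $2(C_0+1)Cr^{\kappa\chi}$. Since $\kappa\chi>\chi'$ and $C$ does not depend on $r$, this is less than the right side of \eqref{eq:gain} with probability tending to $1$.
\end{proof}

\subsection{Every geodesic is anchored}

\begin{proof}[Proof of Proposition \ref{prop:anchored}]
Fix $\alpha\in(0,1/8)$. Suppose that some geodesic $P\subseteq B_{1/4}(0)$, with endpoints at Euclidean distance at least $4\alpha$, is not anchored. Let $x$ be its starting point, and let $P'$ be $P$ stopped at the first point $y$ with $|x-y|=2\alpha$. If $r<\alpha$, then no disk $B_r(z)$ which meets $P'$ contains the final point of $P$. By (T1), the function $\phi_{A^*}$ vanishes on $P'$, and so
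\[
D_g(x,y)\leq\ell(P';D_g)=\ell(P';D_h)=D_h(x,y).
\]
Letting $r\to0$ in Proposition \ref{prop:strict}, we see that almost surely there is no such $P$. Letting $\alpha\to0$ proves the claim for all geodesics in $B_{1/4}(0)$. Finally, dilation by $k\in\NN$ preserves $\QQ^2$, and $h(k\,\cdot)-h_k(0)$ has the law of $h$. By coordinate change, the claim holds in $B_{k/4}(0)$ for every $k$.
\end{proof}

\section{Strong confluence of geodesics}\label{sec:final}

What remains is deterministic. We work on the event of Proposition \ref{prop:anchored}.

\begin{proof}[Proof of Proposition \ref{prop:extend}]
Since $P|_{[0,\varepsilon]}$ is anchored, there are $0\leq a<b\leq\varepsilon$ and a geodesic $\Gamma$ from a rational point $q$ whose final segment is $P|_{[a,b]}$. Fix $t_0\in(a,b)$. By Lemma \ref{lem:onepoint}, there is $\theta>0$ with $t_0+2\theta<b$ such that every geodesic from $q$ to a point of $\overline{\cB_{2\theta}(P(t_0))}$ passes through $P(a)$.

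We first find an interval in which no geodesic to $P(T)$ branches off $P$. Let $\cR$ be the set of geodesics from $P(0)$ to $P(T)$ which agree with $P$ on $[0,t_0]$. For $R\in\cR$, the choice of $\theta$ shows that $R|_{[a,t_0+2\theta]}$ is the final segment of a geodesic from $q$. By Proposition \ref{prop:onepoint}, there are only finitely many possibilities for $R|_{[a,t_0+\theta]}$. Hence
\[
\tau(R)=\max\{t\leq t_0+\theta:\ R=P\text{ on }[0,t]\}
\]
takes finitely many values on $\cR$. Choose $t_0<t_1<t_2<t_0+\theta$ so that none of these values lies in $[t_1,t_2]$. Any geodesic from $P(t_1)$ to $P(T)$, preceded by $P|_{[0,t_1]}$, is an element of $\cR$ with $\tau\geq t_1$. So it begins with $P|_{[t_1,t_2]}$.

Now take rational points $q_k\to P(t_1)$ and geodesics $G_k$ from $q_k$ to $P(T)$. A subsequence converges to a geodesic from $P(t_1)$ to $P(T)$. Along it, initial segments of $G_k$ converge to $P|_{[t_1,t_2]}$, which is a segment of $\Gamma$. By Lemma \ref{lem:stable}, some $G_k$ passes through $P(t)$, where $t=(t_1+t_2)/2<\varepsilon$. Replacing the part of $G_k$ after $P(t)$ by $P|_{[t,T]}$ gives a geodesic from $q_k$ which ends with $P|_{[\varepsilon,T]}$.
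\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ and $T_n$ be the lengths of $P$ and $P_n$. If $T\leq\varepsilon$, then $P$ lies in the open set $\cB_\varepsilon(u)\cup\cB_\varepsilon(v)$, and so does $P_n$ for large $n$. Assume that $T>\varepsilon$, and that \eqref{eq:main} fails along a subsequence. Along a further subsequence, $P_n$ converges to a geodesic with the same image as $P$, which is $P$ or its reversal. Reversing the $P_n$ if needed, we may assume that it is $P$.

Then $P_n|_{[\varepsilon/4,T_n]}$ converges to $P|_{[\varepsilon/4,T]}$, which is a segment of a geodesic from a rational point by Proposition \ref{prop:extend}. By Lemma \ref{lem:stable}, $P|_{[\varepsilon/2,T-\varepsilon/2]}$ is a segment of $P_n$ for large $n$. The two remaining pieces of $P$ lie in $\cB_\varepsilon(u)\cup\cB_\varepsilon(v)$. So do the two remaining pieces of $P_n$ for large $n$, since their lengths tend to $\varepsilon/2$ while $P_n(0)\to u$ and $P_n(T_n)\to v$. Thus \eqref{eq:main} holds for large $n$ in the subsequence, a contradiction.
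\end{proof}

\begin{remark}
Two further results of \cite{BK25} can be read off from Proposition \ref{prop:extend}. With Lemma \ref{lem:onepoint}, it shows that for every geodesic $P\colon[0,T]\to\CC$ and $0<s<t<T$, the segment $P|_{[s,t]}$ is the only geodesic between its endpoints. With Proposition \ref{prop:onepoint}, it shows that the interiors of all geodesics are covered by countably many geodesics, so their union has Hausdorff dimension $1$ with respect to $D_h$.
\end{remark}

\end{document}
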